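\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\dc}{i\partial\overline{\partial}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{H\"older continuous potentials by linear smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dinew's uniform H\"older estimate for the complex Monge-Amp\`ere equation with $L^p$ density, $p>1$, on compact K\"ahler manifolds of non-negative orthogonal bisectional curvature. The solution is smoothed by one linear equation, and the maximum principle is applied twice.
\end{abstract}
\maketitle

\section{Introduction}

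Weak solutions of the complex Monge-Amp\`ere equation appear as potentials of singular K\"ahler-Einstein metrics and of limits of the K\"ahler-Ricci flow, so it is useful to know how regular they are. For densities in $L^p$ the starting point is a theorem of Ko\l odziej \cite{K3}.

\begin{theorem}\label{kol}
Let $(X,\om)$ be a compact K\"ahler manifold of dimension $n\geq2$. Let $p>1$, and let $0\leq f\in L^p(\om^n)$ satisfy $\int_Xf\om^n=\int_X\om^n$. Then the solution of
\begin{equation}\label{MA}
(\om+\dc\phi)^n=f\om^n,\qquad \sup_X\phi=0,\qquad \phi\in PSH(X,\om)\cap L^\infty(X)
\end{equation}
is H\"older continuous.
\end{theorem}

The exponent obtained in \cite{K3} depends on the manifold. Write $q=p/(p-1)$. An example of Pli\'s \cite{Pl} shows that in general the exponent cannot exceed $2/(nq)$. Dinew \cite{Di} proved that every exponent below $1/(nq+1)$ is allowed if $\om$ has non-negative orthogonal bisectional curvature. His proof combines Demailly's Hessian estimate for regularization along the exponential map \cite{De} with the stability theorem of \cite{EGZ}. By adding Kiselman's minimum principle, the authors of \cite{DD} removed the curvature hypothesis and reached every exponent below $2/(nq+1)$.

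Recently Hu and Zhou \cite{HZ} obtained every exponent below $2/(nq)$ on any compact K\"ahler manifold. Theirs is the simplest written proof that we know. They smooth $\phi$ by the twisted K\"ahler-Ricci flow and trap the flow between two barriers, one of which is built from a truncation of $f$ and the stability theorem of Dinew and Zhang \cite{DZ}. They then prove a parabolic version of Yau's second order estimate, and interpolate. They also report that McCleerey has announced the same result, using a two-point maximum principle. We have not seen that argument.

The purpose of this note is to give a simpler proof of Dinew's theorem, in the following slightly stronger form.

\begin{theorem}\label{main}
In the setting of Theorem \ref{kol}, suppose that $\om$ has non-negative orthogonal bisectional curvature. Then for every $0<\alpha<1/(nq)$
$$|\phi(x)-\phi(y)|\leq C\,d(x,y)^{\alpha},\qquad x,y\in X,$$
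where $C$ depends only on $(X,\om)$, $p$, $\alpha$ and an upper bound for $\|f\|_p$. In particular $\phi$ is H\"older continuous with exponent $1/(nq+1+\epsilon)$ for every $\epsilon>0$.
\end{theorem}

We smooth $\phi$ by solving the linear equation $u-\phi=\tau(n+\Delta u)$. The error $u-\phi$ and the Laplacian of $u$ are then essentially the same quantity, and it is enough to bound this quantity at one well chosen point. No flow, barrier, stability theorem or nonlinear second order estimate is needed. About the Monge-Amp\`ere equation we use only existence, uniqueness, the $L^\infty$ bound and weak continuity of the operator.

Several ideas come from earlier work. The plan of approximating $\phi$ uniformly while bounding the Laplacian of the approximation by a power of the error is that of \cite{HZ}, where the same power occurs. Lemma \ref{pos} is an elliptic version of the known fact that the heat flow preserves plurisubharmonicity under curvature assumptions of this kind; see Ni and Tam \cite{NT} and Ni and Niu \cite{NN}. Perturbing by a small multiple of a bounded auxiliary potential, as in Lemma \ref{point}, is a device from stability proofs \cite{K2,GLZ}. Giving that potential a density which grows faster than $f$, in order to bound $f$ at a maximum point, is an idea of Chen and Cheng \cite{CC}.

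The curvature hypothesis enters only in Lemma \ref{pos}. Two closing remarks, which are not needed for Theorem \ref{main}, show how to recover the whole H\"older estimate of \cite{HZ} from the same argument.

\medskip
\noindent{\bf Notation.} The letter $C$ stands for positive constants, which may change from line to line and have the dependence stated in Theorem \ref{main}. We write $\om_v=\om+\dc v$, and $d$ is the distance defined by $\om$. For functions, subscripts such as $v_{j\bar k}$ denote ordinary partial derivatives in local coordinates. All sums are written out.

\section{Preliminaries}

As usual $X$ is connected. After rescaling $\om$ and $\phi$ we may assume that $\int_X\om^n=1$, and all $L^r$ norms are taken with respect to $\om^n$. In local coordinates we write
$$\om=i\sum_{j,k}g_{j\bar k}\,dz_j\wedge d\bar z_k,\qquad \tr\eta=\sum_{j,k}g^{j\bar k}\eta_{j\bar k},\qquad \Delta v=\tr(\dc v),$$
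where $\eta=i\sum\eta_{j\bar k}\,dz_j\wedge d\bar z_k$ is a real $(1,1)$-form. Thus $\tr\om_v=n+\Delta v$.

Holomorphic coordinates are {\it normal} at $x$ if $g_{j\bar k}(x)=\delta_{jk}$ and $dg_{j\bar k}(x)=0$. They exist because $\om$ is K\"ahler, and they stay normal after a unitary change. In such coordinates we have, at $x$,
$$R_{1\bar1k\bar k}=-\partial_1\partial_{\bar1}\,g_{k\bar k}=\partial_1\partial_{\bar1}\,g^{k\bar k}.$$
Non-negative orthogonal bisectional curvature means that $R(\xi,\bar\xi,\zeta,\bar\zeta)\geq0$ for all orthogonal $(1,0)$-vectors $\xi,\zeta$. In particular it gives $R_{1\bar1k\bar k}\geq0$ for $k\neq1$.

We need two standard linear facts. First, for $\tau>0$ the operator $1-\tau\Delta$ is a bijection of $C^\infty(X)$. Second,
\begin{equation}\label{green}
\|\nabla v\|_\infty\leq C\|\Delta v\|_\infty,\qquad v\in C^\infty(X),
\end{equation}
because the Green function satisfies $|\nabla_xG(x,y)|\leq Cd(x,y)^{1-2n}$ (see \cite[Theorem 4.13]{Au}).

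The set $PSH(X,\om)$ consists of the quasi-plurisubharmonic functions $v$ with $\om_v\geq0$. For bounded $v$ in this set the measure $\om_v^n$ is that of Bedford and Taylor, and it is weakly continuous under uniform convergence \cite{BT}. The next theorem collects the classical results on solvability.

\begin{theorem}\label{known}
Let $r>1$, and let $0\leq h\in L^r(\om^n)$ satisfy $\int_Xh\om^n=1$.
\begin{enumerate}
\item[(a)] {\rm(Ko\l odziej \cite{K1}; for uniqueness see \cite{K2,Bl})} There is exactly one bounded $v\in PSH(X,\om)$ with $\om_v^n=h\om^n$ and $\sup_Xv=0$. Its norm $\|v\|_\infty$ is bounded in terms of $(X,\om)$, $r$ and an upper bound for $\|h\|_r$.
\item[(b)] {\rm(Yau \cite{Y})} If $h$ is smooth and positive, then $v$ is smooth and $\om_v>0$.
\end{enumerate}
\end{theorem}

\section{Proof}

It suffices to prove Theorem \ref{main} when $f$ is smooth and positive. Indeed, for general $f$ choose smooth positive $f_j$ of integral one which converge to $f$ in $L^p$. The corresponding solutions $\phi_j$ are then uniformly bounded and uniformly $\alpha$-H\"older continuous, so a subsequence converges uniformly. Its limit solves \eqref{MA}, and hence equals $\phi$.

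From now on, therefore, $f$ and $\phi$ are smooth, $\om_\phi>0$ and $\|\phi\|_\infty\leq C$. We put $N=1/\alpha$, which is an arbitrary number greater than $nq$.

We first show that linear smoothing causes no loss of positivity.

\begin{lemma}\label{pos}
Suppose that $\om$ has non-negative orthogonal bisectional curvature. Let $\tau>0$, and let $u\in C^\infty(X)$ be the solution of
\begin{equation}\label{lin}
u-\phi=\tau(n+\Delta u).
\end{equation}
Then $\om_u>0$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the largest real number such that $\eta:=\om_u-\lambda\om\geq0$ on $X$. Then $\eta$ is degenerate at some point $x$. Choose normal coordinates at $x$ in which $\eta(x)$ is diagonal and $\eta_{1\bar1}(x)=0$.

The function $\eta_{1\bar1}$ has a local minimum at $x$. Since $\eta$ has a local potential, it follows that
$$\partial_1\partial_{\bar1}\,\eta_{k\bar k}=\partial_k\partial_{\bar k}\,\eta_{1\bar1}\geq0\quad\text{at $x$, for every $k$.}$$
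Therefore, at $x$,
$$(\tr\eta)_{1\bar1}=\sum_{k}\partial_1\partial_{\bar1}\,\eta_{k\bar k}+\sum_{k\neq1}R_{1\bar1k\bar k}\,\eta_{k\bar k}\geq0.$$
By \eqref{lin} we have $\tr\eta=(u-\phi)/\tau-n\lambda$, so this says that $u_{1\bar1}(x)\geq\phi_{1\bar1}(x)$. Hence $\lambda=1+u_{1\bar1}(x)\geq1+\phi_{1\bar1}(x)>0$.
\end{proof}

The second lemma holds on any compact K\"ahler manifold. It finds a point where $u-\phi$ is almost maximal and $\om_u$ is under control.

\begin{lemma}\label{point}
Let $u\in C^\infty(X)$ satisfy $\om_u\geq0$, and let $0<t\leq1$. Then there is a point $x\in X$ such that
$$\max_X(u-\phi)\leq(u-\phi)(x)+Ct\qquad\text{and}\qquad(\om_u+t\om)^n\leq Ct^{n-N}\om^n\ \text{ at }x.$$
The constant $C$ does not depend on $u$ or $t$.
\end{lemma}

\begin{proof}
Put $s=N/(N-n)$. Since $N>nq$ we have $1<s<p$, and $1\leq\int_Xf^s\om^n\leq\|f\|_p^s$ by H\"older's inequality. Let $\psi$ be the smooth solution of
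$$\om_\psi^n=\frac{f^s}{\int_Xf^s\om^n}\,\om^n,\qquad\om_\psi>0,\qquad\sup_X\psi=0.$$
This density has $L^{p/s}$ norm at most $\|f\|_p^s$, so $\|\psi\|_\infty\leq C$ by Theorem \ref{known}.

Let $x$ be a maximum point of $u-\phi+t(\psi-2\phi)$. The first assertion holds because $\|\psi-2\phi\|_\infty\leq C$. The complex Hessian of this function is non-positive at $x$, which gives
$$(\om_u+t\om)+t\om_\psi\leq(1+2t)\,\om_\phi\leq3\om_\phi\quad\text{at }x.$$
Both summands on the left are positive, so each is at most $3\om_\phi$. Taking determinants we get, at $x$,
$$(\om_u+t\om)^n\leq3^nf\om^n\qquad\text{and}\qquad t^nf^s\leq Cf.$$
The second inequality gives $f(x)\leq Ct^{-n/(s-1)}=Ct^{n-N}$, and we insert this into the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $0<t\leq1$, and let $u$ solve \eqref{lin} with $\tau=t^N$. By Lemma \ref{pos} the eigenvalues $\lambda_1,\dots,\lambda_n$ of $\om_u$ with respect to $\om$ are positive, and \eqref{lin} reads
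$$u-\phi=t^N\sum_j\lambda_j.$$
At the point given by Lemma \ref{point} we thus have
$$u-\phi=t^{N-n+1}\cdot t^{n-1}\sum_j\lambda_j\leq t^{N-n+1}\prod_j(\lambda_j+t)\leq Ct.$$
By the first assertion of that lemma, $0<u-\phi\leq Ct$ on all of $X$. Using \eqref{lin} once more, we obtain
\begin{equation}\label{key}
\|u-\phi\|_\infty\leq Ct,\qquad\|\Delta u\|_\infty\leq Ct^{1-N}.
\end{equation}
Together with \eqref{green} this gives, for all $x,y\in X$,
$$|\phi(x)-\phi(y)|\leq2\|u-\phi\|_\infty+\|\nabla u\|_\infty\,d(x,y)\leq C\big(t+t^{1-N}d(x,y)\big).$$
If $0<d(x,y)\leq1$, the choice $t=d(x,y)^{1/N}$ yields $|\phi(x)-\phi(y)|\leq Cd(x,y)^{\alpha}$. If $d(x,y)>1$, the same inequality follows from $\|\phi\|_\infty\leq C$.
\end{proof}

\begin{remark}[The exponent can be doubled]\label{double}
The estimates \eqref{key} also give the exponent $\beta=2/N<1$, and hence every exponent below $2/(nq)$. Let $H$ be the $\beta$-H\"older seminorm of the smooth function $\phi$, and put $\delta=t^{N/2}$. Then \eqref{key} says that $\|u-\phi\|_\infty+\delta^2\|\Delta u\|_\infty\leq C\delta^\beta$. In place of \eqref{green} we use the rescaled interior gradient estimate (\cite[Theorem 9.11]{GT} and the Sobolev embedding). For $\delta\leq\delta_0(X,\om)$ it gives
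$$\delta\,|\nabla u(z)|\leq C\big(\osc_{B(z,\delta)}u+\delta^2\|\Delta u\|_\infty\big)\leq C(H+1)\delta^\beta,\qquad z\in X.$$
Hence, if $d(x,y)=\kappa\delta$,
$$|\phi(x)-\phi(y)|\leq C\big(\kappa^{-\beta}+\kappa^{1-\beta}(H+1)\big)\,d(x,y)^\beta.$$
Fix $\kappa>0$ with $C\kappa^{1-\beta}\leq1/2$. Pairs with $d(x,y)>\kappa\delta_0$ are handled by the bound on $\|\phi\|_\infty$. We obtain $H\leq C+H/2$, so $H\leq 2C$.
\end{remark}

\begin{remark}[The curvature hypothesis can be dropped]
On an arbitrary compact K\"ahler manifold, replace \eqref{lin} by
$$\om_u^n=e^{(u-\phi)/t}\om^n,\qquad\om_u>0.$$
This is Berman's regularization \cite{Be}, and it is one backward Euler step of the flow used in \cite{HZ}. It has a smooth solution by the Aubin-Yau theorem \cite{Au,Y}, and $\min\phi\leq u\leq\max\phi$ by the maximum principle. Moreover
$$\Ric(\om_u)=\Ric(\om)-t^{-1}(\om_u-\om_\phi)\geq-C\om-t^{-1}\om_u.$$
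Put $S=\tr_{\om_u}\om$. Under this Ricci bound the Chern-Lu inequality \cite[Proposition 7.1]{JMR} states that $\Delta_{\om_u}\log S\geq-t^{-1}-BS$, with $B>0$ depending only on $(X,\om)$. Since $\Delta_{\om_u}u=n-S$, at a maximum point of $\log S-(B+1)u$ we get $S\leq t^{-1}+n(B+1)$. As $u$ is bounded, $S\leq C/t$ on $X$.

On the other hand, Lemma \ref{point} gives $e^{(u-\phi)/t}\leq Ct^{n-N}$, first at $x$ and then on all of $X$. So the eigenvalues of $\om_u$ are at least $t/C$, and their product is at most $Ct^{n-N}$. Each of them is therefore at most $Ct^{1-N}$, and
$$\|\Delta u\|_\infty\leq Ct^{1-N},\qquad|u-\phi|=t\,\big|\log(\om_u^n/\om^n)\big|\leq Ct(1+|\log t|).$$
For any fixed $0<\theta<1$ this implies \eqref{key} with $t^\theta$ and $N/\theta$ in place of $t$ and $N$. With Remark \ref{double} we recover the H\"older estimate of Hu and Zhou.
\end{remark}

\end{document}
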